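\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[osf]{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\phi}{\varphi}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\bar{B}}

\begin{document}

\title{Actions of locally compact groups which have a minimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jahel and Zucker showed that every locally compact, non-compact Polish group has a minimal metrizable flow which is a model of all its free probability measure-preserving actions. We show that this flow can be taken to be free and to be a model of all free nonsingular actions, and that there are continuum many such flows. We then remove the hypothesis of freeness. We give a necessary and sufficient condition on stabilizers for an action to have a minimal model, and we determine the closed invariant sets of stabilizers for which a universal minimal model exists.
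\end{abstract}

\section{Introduction}

Every measurable action of a locally compact Polish group can be realized by homeomorphisms of a compact space. It is harder to decide when this can be done with every orbit dense. In this paper we settle that question, and we show that one minimal space serves for all actions whose stabilizers are of a given kind.

Let $G$ be a locally compact Polish group. A \emph{flow} is a continuous action of $G$ on a non-empty compact metrizable space, and it is \emph{minimal} if it has no proper subflow. A \emph{measured $G$-space} $(X,\mu)$ is a Borel action of $G$ on a standard Borel space, together with a Borel probability measure. We assume no relation between the measure and the action. Thus invariant, stationary and quasi-invariant (nonsingular) measures are all allowed, as are $\sigma$-finite ones after passing to an equivalent probability measure. We call $(X,\mu)$ \emph{free} if the stabilizer $G_x$ is trivial for almost every $x$. A flow is called free if \emph{all} its stabilizers are trivial.

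A flow $Z$ is a \emph{model} of $(X,\mu)$ if there are an invariant conull Borel set $W\subseteq X$ and an equivariant Borel injection $\phi\colon W\to Z$. In that case $(X,\mu)\cong(Z,\phi_*\mu)$. Jahel and Zucker \cite{JZ} proved that if $G$ is not compact, some minimal flow is a model of every free measured $G$-space whose measure is invariant. They left open whether this flow can be free, and they suspected that it is not unique. Our first theorem settles both points and drops the invariance of the measure.

\begin{theorem}\label{Thm:Free}
Every locally compact, non-compact Polish group $G$ has a free minimal flow which is a model of every free measured $G$-space. There are continuum many pairwise non-isomorphic such flows.
\end{theorem}

Freeness cannot simply be omitted, since Glasner and Weiss \cite{GW} found an ergodic measure-preserving action of the lamplighter group with no minimal model. To state the exact condition, let $\Sub(G)$ be the flow of closed subgroups of $G$, with the Chabauty topology and the conjugation action. Its minimal subflows are the \emph{uniformly recurrent subgroups}, or URS, of \cite{GW}. Call a subflow $\Sigma\subseteq\Sub(G)$ \emph{admissible} if
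\begin{enumerate}
\item[(A1)] no member of $\Sigma$ is cocompact in $G$, and
\item[(A2)] for every URS $\cH\subseteq\Sigma$, every member of $\Sigma$ contains a member of $\cH$.
\end{enumerate}
An admissible subflow contains exactly one URS (Lemma~\ref{Lem:Unique}), but it need not be minimal. An example is the closure of the conjugacy class of $\langle a\rangle$ in the free group $\langle a,b\rangle$.

Let $\Sigma(X,\mu)$ be the smallest subflow of $\Sub(G)$ containing $G_x$ for almost every $x$. For quasi-invariant $\mu$, this is the support of the distribution of $G_x$. A flow is \emph{$\Sigma$-universal} if it is a model of every $(X,\mu)$ with $\Sigma(X,\mu)\subseteq\Sigma$. The following two theorems are our main results.

\begin{theorem}\label{Thm:Char}
Let $G$ be a locally compact Polish group. A measured $G$-space $(X,\mu)$ has a minimal model if and only if either $\Sigma(X,\mu)$ is admissible, or $\mu$ is concentrated on a single orbit with cocompact stabilizers.
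\end{theorem}

\begin{theorem}\label{Thm:Univ}
Let $G$ be a locally compact Polish group and $\Sigma\subseteq\Sub(G)$ a subflow. A minimal $\Sigma$-universal flow exists if and only if $\Sigma$ is admissible. In that case there are minimal $\Sigma$-universal flows $Z_\alpha$, $\alpha\in2^\omega$, such that:
\begin{enumerate}
\item any given flow has $Z_\alpha$ as a factor for at most countably many $\alpha$;
\item if $\Sigma$ is a URS, then every point of every $Z_\alpha$ has its stabilizer in $\Sigma$.
\end{enumerate}
\end{theorem}

Theorem~\ref{Thm:Free} is the case $\Sigma=\{\{1_G\}\}$ of Theorem~\ref{Thm:Univ}.

For free measure-preserving actions of countable groups, universal minimal models are due to Weiss \cite{W}. Elek \cite{E} constructed a free one, and Zucker \cite{Z} constructed continuum many. Recently Hartman and Zimhoni \cite{HZ}, also for countable groups, found a minimal model for each free nonsingular action, and a common minimal model for the free stationary actions of each generating random walk. Their flow depends on the action in the first case and on the walk in the second, so Theorem~\ref{Thm:Free} goes further even for countable $G$. For non-free actions, the closest results we know are that every URS is the set of stabilizers of a minimal action on a compact space (Matte Bon and Tsankov \cite{MT}), and that for a URS of a countable group there is a universal flow with those stabilizers, not required to be minimal \cite[Theorem~4]{E}.

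The plan of our construction comes from \cite{W,Z,JZ}. One writes prescribed patterns near sparse markers, obtains convergence from the Borel--Cantelli lemma, and records each piece of information infinitely often. Choosing the lightest of many disjoint marker sets is the device of \cite[Lemma~4.1]{HZ}. What we add is a way to move patterns between orbits whose stabilizers differ. We describe patterns by open conditions, so that approximate copies suffice, and we replace the irreducibility used in \cite{JZ} by a Borel extension property which holds for all the relevant actions at once.

In Section~5 we prove the necessity of admissibility, and we rule out three further strengthenings of Theorem~\ref{Thm:Free}. For countable groups, one cannot avoid discarding a null set. The flows cannot always be made pairwise disjoint, as they are in \cite{Z}. Finally, among closed subgroups of countable products of locally compact Polish groups, the theorem of \cite{JZ} requires local compactness. This partly answers their question about Polish groups, which we leave open in general.

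Theorem~\ref{Thm:Char} already has content for a single orbit.

\begin{cor}
A closed subgroup $H\leq G$ is the stabilizer of a point in some minimal flow if and only if $H$ contains a member of every URS in the closure of its conjugacy class.
\end{cor}

\begin{proof}
The conjugacy class of a cocompact subgroup is a URS, so both conditions hold if $H$ is cocompact. Suppose it is not, and let $\Sigma$ be the closure of its conjugacy class. By Theorem~\ref{Thm:Char} for a point mass on $G/H$, the first condition says that $\Sigma$ is admissible, which implies the second. Conversely, containing a member of a given URS is a closed invariant property, so the second condition implies (A2). It also implies (A1), since $H$ would contain a conjugate of any cocompact member of $\Sigma$.
\end{proof}

\section{Preliminaries}

Fix a countable dense subgroup $\Gamma\leq G$ and a compatible right-invariant metric $d$ on $G$ whose closed balls are compact \cite{S}. Put $|g|=d(g,1_G)$, so that $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. Write $B_r=\{g:|g|<r\}$ and $\cB_r=\{g:|g|\leq r\}$.

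Let $2^G$ be the space of closed subsets of $G$, including $\emptyset$, with the Fell topology. It is a flow under $g\cdot F=Fg^{-1}$. We have $F_n\to F$ if and only if $d(g,F_n)\to d(g,F)$ in $[0,\infty]$ for all $g$. There is a countable base of open sets in each of which the membership of $F$ depends only on $F\cap B_r$ for some $r$. The Chabauty topology is the one which $\Sub(G)$ inherits from $2^G$. The relation $K\leq H$ is closed in $\Sub(G)^2$, and for any flow $Z$ the relation $H\leq G_z$ is closed in $\Sub(G)\times Z$.

The first lemma amounts to the antisymmetry of the order on URS studied in \cite{LM}.

\begin{lemma}\label{Lem:Unique}
A subflow $\Sigma\subseteq\Sub(G)$ satisfying (A2) contains exactly one URS.
\end{lemma}

\begin{proof}
Every flow has a minimal subflow. Let $\cH,\cH'\subseteq\Sigma$ be two of them. By compactness and Zorn's lemma, $\cH\cup\cH'$ has a member which is minimal under inclusion. By (A2) it belongs to both $\cH$ and $\cH'$, so $\cH=\cH'$.
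\end{proof}

Now let $X$ be a standard Borel $G$-space. By Varadarajan's theorem \cite{V}, we may regard $X$ as an invariant Borel subset of a flow. Hence stabilizers are closed, the map $x\mapsto G_x$ is Borel, and so is
$$\rho(x,x'):=\min\{|g|:gx=x'\},$$
where $\min\emptyset=\infty$. On each orbit $\rho$ is a metric, with open balls $B_rx$ and compact closed balls $\cB_rx$, and $\rho(gx,hx)\leq d(g,h)$.

\begin{defin}
A subset of $X$ is \emph{thin} if it is Borel and meets every orbit in a countable set. It is a \emph{region} if it is Borel and $\rho$-open. It is \emph{$r$-spaced} if any two of its points are at distance greater than $r$. We call $X$ a \emph{$\Sigma$-space} if $G_x\in\Sigma$ for all $x\in X$.
\end{defin}

If $P$ is thin or a region, then $\rho(\cdot,P)$ is Borel. For thin sets this follows from the Lusin--Novikov theorem, and for regions from $\rho(x,P)=\inf\{|\gamma|:\gamma\in\Gamma,\ \gamma x\in P\}$. So $B_rP=\{x:\rho(x,P)<r\}$ and $\{x:\rho(x,P)>r\}$ are regions.

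\begin{fact}\label{Fact:Borel}
Every standard Borel $G$-space contains a $1$-spaced Borel set meeting every orbit (Kechris \cite{K}). Every locally finite Borel graph has a Borel proper coloring with countably many colors (Kechris, Solecki and Todorcevic \cite[Section~4]{KST}).
\end{fact}

\begin{lemma}\label{Lem:Net}
Let $X$ be a standard Borel $G$-space and $r,\delta>0$.
\begin{enumerate}
\item Every $\delta$-spaced Borel set splits into countably many $r$-spaced Borel sets.
\item Every region $P$ has an \emph{$r$-net}, that is, an $r$-spaced Borel set $T\subseteq P$ with $\rho(x,T)\leq r$ for all $x\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, color the locally finite graph which joins distinct points at distance at most $r$. For item 2, let $C$ be the set given by Fact~\ref{Fact:Borel}. The set $\gamma C$ is $\delta$-spaced as soon as $\gamma^{-1}\cB_\delta\gamma\subseteq\cB_1$. So $\Gamma C$ is a union of $r$-spaced Borel sets $E_m$, $m<\omega$. Let $T_0=\emptyset$ and
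$$T_{m+1}=T_m\cup\{x\in E_m\cap P:\rho(x,T_m)>r\}.$$
Then $T=\bigcup_mT_m$ is $r$-spaced and $\rho(x,T)\leq r$ on $P\cap\Gamma C$, which is $\rho$-dense in $P$.
\end{proof}

In the rest of this section, $\Sigma$ is a subflow of $\Sub(G)$ satisfying (A1). The next lemma is a uniform version of B.~H.~Neumann's lemma on coverings by cosets \cite{N}.

\begin{lemma}\label{Lem:Avoid}
For all $s>0$ and $N\geq1$ there is $b=b(s,N)>0$ with the following property. For $i<N$, let $X_i$ be a $\Sigma$-space, let $x_i\in X_i$, and let $T_i\subseteq X_i$ be $2(b+s)$-spaced. Then some $g\in\cB_b$ satisfies $\rho(gx_i,T_i)>s$ for all $i<N$.
\end{lemma}

\begin{proof}
First, $G$ is not a finite union of sets $C_iH_i$ with $C_i$ compact and $H_i\in\Sigma$. Otherwise take such a union with as few terms as possible. By (A1) there is $g\notin C_0H_0$. Then $gH_0\subseteq\bigcup_{i>0}C_iH_i$, so $C_0H_0\subseteq\bigcup_{i>0}C_0g^{-1}C_iH_i$. After enlarging the other $C_i$ we can drop the first term, a contradiction.

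The set $\mathcal K=\{hH:h\in G,\ H\in\Sigma\}\cup\{\emptyset\}$ is closed in $2^G$, because cosets converging to a non-empty set have convergent representatives. By the first paragraph, for each $(F_i)\in\mathcal K^N$ there is $g$ with $d(g,F_i)>s$ for all $i$. For fixed $g$ this is an open condition on $(F_i)$, so by compactness $g$ can always be found in a fixed ball $\cB_b$.

Now at most one $t_i\in T_i$ has $\rho(x_i,t_i)\leq b+s$. Let $F_i=\{h:hx_i=t_i\}$, or $F_i=\emptyset$ if there is no such point, and choose $g\in\cB_b$ as above. Then $\rho(gx_i,t_i)=d(g,F_i)>s$, and the other points of $T_i$ are also at distance greater than $s$ from $gx_i$. This suffices, as $T_i$ meets each ball in a finite set.
\end{proof}

\begin{lemma}\label{Lem:Sparse}
For all $a,s,L>0$ and $N\geq1$ there is $R$ with the following property. Let $X$ be a $\Sigma$-space, $\mu$ a Borel probability measure on $X$, and $P$ a region with $B_aP=X$. Then there is an $L$-spaced Borel set $T\subseteq P$ with $B_RT=X$ and $\mu(B_sT)\leq1/N$.
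\end{lemma}

\begin{proof}
Let $b=b(2s+a,N)$. We may assume $L\geq2(b+2s+a)$, and we set $R=b+a+L$. For $i<N$ in turn, let $T_i$ be an $L$-net of
$$P_i=\{x\in P:\rho(x,T_j)>2s\text{ for all }j<i\}.$$
Given $x\in X$, Lemma~\ref{Lem:Avoid} provides $g\in\cB_b$ with $\rho(gx,T_j)>2s+a$ for all $j<i$. The ball $B_agx$ contains a point of $P$, and that point lies in $P_i$. Hence $B_RT_i=X$. The sets $B_sT_i$ are pairwise disjoint, so one of them has measure at most $1/N$.
\end{proof}

\section{A (non minimal) flow with prescribed stabilizers}

In this section and the next, $\Sigma$ is admissible and $\cH$ is its unique URS.

For $j<\omega$, let $\epsilon_j=1/(j+3)$ and $\ell_j=j+1$. Let $k_j$ be the largest size of a subset of $\cB_{\ell_j}$ whose points are pairwise at distance greater than $\epsilon_j$. Set
$$I=\{(j,c):j<\omega,\ 0\leq c\leq k_j\},\qquad \cC=(2^G)^I,\qquad \Omega=\{(H,y)\in\Sigma\times\cC:H\leq G_y\}.$$
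Both $\cC$ and $\Omega$ are flows, and we let $\pi\colon\Omega\to\cC$ be the projection. The coordinates $(j,c)$ with a given $j$ form \emph{layer $j$}. The coordinate $(j,0)$ will carry information. The others, which we call \emph{colors}, will control stabilizers.

\begin{defin}
A \emph{configuration} on a $\Sigma$-space $X$ is a family $A=(A_i)_{i\in I}$ of thin sets. For $x\in X$, define $A(x)\in\cC$ by
$$A(x)_i=\overline{\{g\in G:gx\in A_i\}}.$$
Configurations $A$ and $A'$ \emph{agree on} $P\subseteq X$ if $A_i\cap P=A'_i\cap P$ for all $i$.
\end{defin}

Since $d(g,A(x)_i)=\rho(gx,A_i)$, the map $x\mapsto(G_x,A(x))$ is a Borel equivariant map from $X$ to $\Omega$. If $A$ and $A'$ agree on $B_rx$, then $A(x)_i\cap B_r=A'(x)_i\cap B_r$ for all $i$.

\begin{defin}
Let $J$ be a finite set of layers. A \emph{rule on $J$ of range $r$} is an open set $Q\subseteq\Omega$ such that membership of $(H,y)\in\Omega$ in $Q$ depends only on $H$ and on the sets $y_{j,c}\cap B_r$ with $j\in J$. An \emph{$n$-rule} is a rule on the layers $j<n$. A configuration $A$ \emph{satisfies $Q$ at $x$} if $(G_x,A(x))\in Q$.

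A rule $Q$ is \emph{extendable, with constant $D>0$}, if the following holds for every $\Sigma$-space $X$ and every region $P\subseteq X$: if $A$ satisfies $Q$ on $B_DP$, then some configuration $A'$ satisfies $Q$ everywhere and agrees with $A$ on $P$.
\end{defin}

The points at which $A$ satisfies $Q$ form a region. The range and the constant may both be increased. We can always take $A'$ to have the same layers as $A$ outside $J$, so the intersection of two extendable rules on disjoint sets of layers is extendable. Taking $P=\emptyset$ shows that an extendable rule can be satisfied everywhere on any $\Sigma$-space.

We control stabilizers by coloring a net. This idea goes back to proofs of Veech's theorem \cite{Ve}, and versions of it are used in \cite{MT,E}. Let $S_j$ be the set of $(H,y)\in\Omega$ with the following properties, where $c,c'$ range over $\{1,\dots,k_j\}$.
\begin{enumerate}
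\item[(S1)] Some $y_{j,c}$ meets $B_{2\epsilon_j}$.
\item[(S2)] If $1_G\in y_{j,c}$, then $y_{j,c'}\cap\cB_{\epsilon_j}=\emptyset$ for all $c'\neq c$, and $d(g,H)<\epsilon_j$ for all $g\in y_{j,c}\cap\cB_{\ell_j}$.
\end{enumerate}
Condition (S1) is open, and the failure of (S2) is closed by compactness of the balls. So $S_j$ is a rule on layer $j$. Let $A$ be a configuration and $C_c$ the $\rho$-closure of $A_{j,c}$. At a point $x$, condition (S1) says that $\rho(x,C_c)<2\epsilon_j$ for some $c$. Condition (S2) says that if $x\in C_c$, then $\rho(x,C_{c'})>\epsilon_j$ for $c'\neq c$, and no $x'\in C_c$ has $\epsilon_j\leq\rho(x,x')\leq\ell_j$.

\begin{prop}\label{Prop:Color}
The rule $S_j$ is extendable.
\end{prop}

\begin{proof}
Write $\epsilon=\epsilon_j$ and $\ell=\ell_j$. Suppose $A$ satisfies $S_j$ on $B_{4\epsilon}P$. For each color $c$, replace $A_{j,c}$ by $A_{j,c}\cap B_{3\epsilon}P$. Let $C_c$ be the $\rho$-closure of this smaller set, and let $C=\bigcup_cC_c$. As $C\subseteq B_{4\epsilon}P$, condition (S2) now holds everywhere, while (S1) still holds on $B_\epsilon P$.

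Let $T$ be an $\epsilon$-net of the region $\{x:\rho(x,P)>0,\ \rho(x,C)>\epsilon\}$, and split it into $\ell$-spaced Borel sets $T_0,T_1,\dots$. We color these in order. A point $t\in T_m$ receives the least color $c$ for which $\cB_\ell t$ contains no point of $C_c$ and no point of $T_0\cup\dots\cup T_{m-1}$ of color $c$. Such a color exists. Otherwise $t$, together with one obstructing point for each color, would form an $\epsilon$-spaced subset of $\cB_\ell t$ of size $k_j+1$. Lifting this set to $\cB_\ell$ would contradict the definition of $k_j$.

Add the points of color $c$ to $A_{j,c}$. This changes nothing on $P$ and preserves (S2). Every point lies in $B_\epsilon P$ or at distance at most $\epsilon$ from $C\cup T$, so (S1) now holds everywhere.
\end{proof}

\begin{lemma}\label{Lem:Stab}
Suppose $(H_m,y^m)\to(H,y)$ in $\Omega$, and that for each $j$ the orbit of $(H_m,y^m)$ lies in $S_j$ for all large $m$. Then $G_y=H$.
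\end{lemma}

\begin{proof}
We know that $H\leq G_y$. Given $g\notin H$, choose $j$ with $6\epsilon_j<d(g,H)<\ell_j-5\epsilon_j$. After passing to a subsequence, these inequalities hold for every $H_m$, all the orbits lie in $S_j$, and there is one color $c$ such that each $y^m_{j,c}$ contains some $h_m\in B_{2\epsilon_j}$. Suppose $h\in y^m_{j,c}$ and $d(g,h)\leq3\epsilon_j$. Then $\epsilon_j\leq\rho(h_mH_m,hH_m)\leq\ell_j$ in $G/H_m$, which contradicts (S2) for $h_m\cdot(H_m,y^m)$. In the limit we obtain
$$d(1_G,y_{j,c})\leq2\epsilon_j<3\epsilon_j\leq d(g,y_{j,c})=d(1_G,g\cdot y_{j,c}),$$
so $g\notin G_y$.
\end{proof}

\begin{lemma}\label{Lem:Code}
Every $\Sigma$-space $X$ has a configuration $A$ which satisfies every $S_j$ everywhere and has the following property. For any $x\neq x'$ there is $g\in G$ which, for infinitely many $j$, belongs to $A(x)_{j,0}$ and not to $A(x')_{j,0}$.
\end{lemma}

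\begin{proof}
Proposition~\ref{Prop:Color} supplies the colors. Let $C$ be a $1$-net of $X$. Let $(E_j)$ list a countable algebra of Borel sets separating points, with each set listed infinitely often. Put $A_{j,0}=C\cap E_j$, which is $\rho$-closed. Given $x\neq x'$, choose $g$ with $gx\in C$, and consider the $j$ for which $gx\in E_j$ and $gx'\notin E_j$.
\end{proof}

By the last two lemmas, the closure of $\pi(\{\xi\in\Omega:G\xi\subseteq\bigcap_jS_j\})$ is a flow with all stabilizers in $\Sigma$ into which every $\Sigma$-space embeds.

\section{A minimal $\Sigma$-universal flow}

We first show how to copy a pattern into an arbitrary $\Sigma$-space, at points whose stabilizers are close to a given member of $\cH$.

\begin{lemma}\label{Lem:Patch}
Let $Q$ and $U$ be $n$-rules of range $D$, with $Q$ extendable with constant $D$. Suppose some $(K,u)\in U$ with $K\in\cH$ has its whole orbit in $Q$. Then there are an open set $\cN\subseteq\Sigma$ and $a>0$ such that, for every $\Sigma$-space $X$, the region $X_\cN=\{x:G_x\in\cN\}$ has the following properties.
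\begin{enumerate}
\item $B_aX_\cN=X$.
\item Let $P$ be a region and let $A$ satisfy $Q$ on $B_DP$. Let $T\subseteq X_\cN$ be a $6D$-spaced Borel set with $\rho(t,P)\geq5D$ for all $t\in T$. Then some configuration $A'$ satisfies $Q$ everywhere, satisfies $U$ on $T$, agrees with $A$ on $P$, and has the same layers $j\geq n$ as $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V=\{\xi\in U:\cB_{2D}\xi\subseteq Q\}$ is open, because $\cB_{2D}$ is compact. So it is an $n$-rule of range $3D$, and it contains $(K,u)$.

Let $F_i$ be the closure of $(u_i\cap B_{3D})K$ for $i$ in the layers below $n$, and let $F_i=\emptyset$ for other $i$. In the layers below $n$ we have $F_i\cap B_{3D}=u_i\cap B_{3D}$, because $u_iK=u_i$. Hence $(K,F)\in V$. If $\Phi$ runs through an increasing sequence of finite subsets of $u_i\cap B_{3D}$ with dense union, then $\Phi K\to F_i$. So there are finite sets $\Phi_i\subseteq B_{3D}$, empty in the layers $j\geq n$, with $(K,(\Phi_iK)_i)\in V$. The maps $H\mapsto\Phi_iH$ are continuous, so
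$$\cN=\{H\in\Sigma:(H,(\Phi_iH)_i)\in V\}$$
is an open neighborhood of $K$. By Lemma~\ref{Lem:Unique}, every orbit closure in $\Sigma$ contains $K$. Thus $G\cdot\cN=\Sigma$, and by compactness $B_a\cdot\cN=\Sigma$ for some $a$. This proves item 1.

For item 2, let $A''_i=(A_i\setminus B_{3D}T)\cup\Phi_iT$ in the layers below $n$, and $A''_i=A_i$ in the others. Since $B_{3D}T$ misses $B_{2D}P$, the configuration $A''$ agrees with $A$ on $P$ and satisfies $Q$ on $B_DP$. For $t\in T$ and $i$ in a layer below $n$, we have $A''_i\cap B_{3D}t=\Phi_it$, and therefore
$$A''(t)_i\cap B_{3D}=\Phi_iG_t\cap B_{3D}.$$
As $G_t\in\cN$, it follows that $A''$ satisfies $V$ on $T$. So $A''$ satisfies $U$ on $T$ and $Q$ on $B_{2D}T$. Now apply the extendability of $Q$ to $A''$ and the region $P\cup B_DT$. The result still satisfies $U$ on $T$, because $U$ has range $D$.
\end{proof}

If $U$ is an $n$-rule, then so is $B_RU=\bigcup_{g\in B_R}gU$. A configuration satisfies $B_RU$ at $x$ exactly when it satisfies $U$ somewhere in $B_Rx$. The next proposition is the inductive step. It is essential that its constants depend neither on the space nor on the measure.

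\begin{prop}\label{Prop:Step}
Let $Q$ and $U$ be as in Lemma~\ref{Lem:Patch}, and let $s>0$ and $N\geq1$. There are $R,b>0$ such that $Q'=Q\cap B_RU$ is an extendable $n$-rule and the following holds. To every $\Sigma$-space $X$, Borel probability measure $\mu$ on $X$, and configuration $A$ satisfying $Q$ everywhere, one can assign a configuration $A'$ and a region $M\subseteq X$ so that:
\begin{enumerate}
\item $A'$ satisfies $Q'$ everywhere, agrees with $A$ outside $M$, and has the same layers $j\geq n$ as $A$;
\item $\mu(B_sM)\leq1/N$;
\item for any two regions $M\subseteq X$ and $\tilde M\subseteq\tilde X$ so assigned, and any $x\in X$ and $\tilde x\in\tilde X$, there is $g\in\cB_b$ with $gx\notin B_sM$ and $g\tilde x\notin B_s\tilde M$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\cN$ and $a$ from Lemma~\ref{Lem:Patch}. Let $b=b(s+6D,2)$ and $L=2(b+s+6D)$. Choose $R\geq a+6D$ large enough for Lemma~\ref{Lem:Sparse} with parameters $a$, $s+6D$, $L$, $N$.

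Given $X$, $\mu$ and $A$, that lemma provides an $L$-spaced Borel set $T\subseteq X_\cN$ with $B_RT=X$ and $\mu(B_{s+6D}T)\leq1/N$. Obtain $A'$ from Lemma~\ref{Lem:Patch} with $P=\{x:\rho(x,T)>5D\}$, and let $M=B_{6D}T$. Items 1 and 2 are immediate, and item 3 follows from Lemma~\ref{Lem:Avoid}.

It remains to show that $Q'$ is extendable. Let $D'=R+a+7D$, let $P$ be any region, and suppose $A$ satisfies $Q'$ on $B_{D'}P$. Let $E$ be the region of those points of $B_{R+a+5D}P$ at which $A$ satisfies $U$. Put $P'=P\cup B_DE$, so that $A$ satisfies $Q$ on $B_DP'$. Let $T$ be a $6D$-net of $\{x\in X_\cN:\rho(x,P')>5D\}$. Lemma~\ref{Lem:Patch}, applied to $P'$ and $T$, gives a configuration which agrees with $A$ on $P'$, satisfies $Q$ everywhere, and satisfies $U$ on $E\cup T$.

So we need only check that $\rho(x,E\cup T)<R$ for each $x\in X$. Choose $t\in X_\cN$ with $\rho(x,t)<a$. At least one of the following cases occurs.
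\begin{itemize}
\item $\rho(t,P')>5D$. Then $\rho(x,T)<a+6D\leq R$.
\item $\rho(t,B_DE)\leq5D$. Then $\rho(x,E)<a+6D\leq R$.
\item $\rho(t,P)\leq5D$. Then $x\in B_{a+5D}P$, so $A$ satisfies $U$ at some point of $B_Rx$, and that point lies in $E$.\qedhere
\end{itemize}
\end{proof}

We turn to the construction of the flow. Call an open set $O\subseteq\cC$ an \emph{$n$-window} if, for some $r$, membership of $y$ in $O$ depends only on the sets $y_{j,c}\cap B_r$ with $j<n$. Then $\pi^{-1}(O)$ is an $n$-rule. List a countable base of $\cC$ as $O_0,O_2,O_4,\dots$, inserting copies of $\cC$ where needed so that $O_n$ is an $n$-window. Let $S_n^*=S_n$ if $\Sigma=\cH$, and $S_n^*=\Omega$ otherwise.

We define extendable $n$-rules $Q_n$ and numbers $R_n,b_n$ by induction, starting from $Q_0=\Omega$. Given $Q_n$ and $b_0,\dots,b_{n-1}$, set
$$Y_n=\pi(\{\xi\in\Omega:G\xi\subseteq Q_n\}),\qquad s_n=n+1+\sum_{k<n}b_k.$$
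The set $Y_n$ is invariant. It is non-empty, since $Q_n$ can be satisfied everywhere on $G/H$ for any $H\in\Sigma$. Choose an $n$-window $U_n$ which meets $Y_n$. For even $n$, take $U_n=O_n$ if $O_n$ meets $Y_n$, and $U_n=\cC$ if it does not. For odd $n$, the choice is arbitrary for now.

We claim that some $(K,u)\in\pi^{-1}(U_n)$ with $K\in\cH$ has its orbit in $Q_n$. By the choice of $U_n$, there is such a pair $(H,u)$ with $H\in\Sigma$, and this suffices if $\Sigma=\cH$. Otherwise, use (A2) to find $K\in\cH$ with $K\leq H$, so that $(K,u)\in\Omega$. In this case the recursion below makes $Q_n$ the preimage under $\pi$ of a subset of $\cC$, so the orbit of $(K,u)$ lies in $Q_n$ too.

We may therefore apply Proposition~\ref{Prop:Step} to $Q_n$ and $\pi^{-1}(U_n)$, with $s=s_n$ and $N=2^n$. Let $R_n$ and $b_n$ be the resulting constants, and put
$$Q_{n+1}=Q_n\cap B_{R_n}\pi^{-1}(U_n)\cap S_n^*.$$
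This is an extendable $(n+1)$-rule, by Propositions~\ref{Prop:Color} and~\ref{Prop:Step}. The sets $Y_n$ decrease, and we define the flow
$$Z=\bigcap_n\overline{Y_n}\subseteq\cC.$$
Since $Y_{n+1}$ lies in the compact set $\cB_{R_n}\overline{U_n}$, we have
\begin{equation}\label{Eq:Syndetic}
Z\subseteq\cB_{R_n}\overline{U_n}\qquad\text{for all }n.
\end{equation}

\begin{lemma}\label{Lem:Minimal}
The flow $Z$ is minimal. If $\Sigma=\cH$, then $G_z\in\Sigma$ for every $z\in Z$.
\end{lemma}

\begin{proof}
Let $O\subseteq\cC$ be an open set meeting $Z$. Choose an even $n$ such that $O_n$ meets $Z$ and $\overline{O_n}\subseteq O$. Then $O_n$ meets $Y_n$, so $U_n=O_n$. By \eqref{Eq:Syndetic}, every orbit in $Z$ meets $O$.

Now suppose $\Sigma=\cH$ and $z\in Z$. Choose pairs $(H_m,y^m)$ with orbit in $Q_m$ and $y^m\to z$. Pass to a subsequence along which $H_m$ converges, and apply Lemma~\ref{Lem:Stab}.
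\end{proof}

Let $X$ be a $\Sigma$-space with a Borel probability measure $\mu$, and let $A^0$ be a configuration satisfying every $S_j$ everywhere. Applying Proposition~\ref{Prop:Step} repeatedly, we obtain configurations $A^n$ and regions $M_n$ such that
\begin{itemize}
\item $A^n$ satisfies $Q_n$ everywhere and has the same layers $j\geq n$ as $A^0$;
\item $A^{n+1}$ agrees with $A^n$ outside $M_n$;
\item $\mu(B_{s_n}M_n)\leq2^{-n}$.
\end{itemize}
Here $A^{n+1}$ satisfies $S_n^*$ because its layer $n$ is still that of $A^0$. We call this sequence the \emph{run} starting from $A^0$.

\begin{lemma}\label{Lem:Universal}
The flow $Z$ is $\Sigma$-universal.
\end{lemma}

\begin{proof}
Suppose $\Sigma(X,\mu)\subseteq\Sigma$. After discarding an invariant null Borel set, $X$ is a $\Sigma$-space. Consider the run starting from the configuration of Lemma~\ref{Lem:Code}. The Borel set
$$W=\{x\in X:\rho(x,M_n)\to\infty\}$$
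is invariant. It is conull by the Borel--Cantelli lemma, as $s_n\to\infty$.

Let $x\in W$ and $r>0$. There is $m$ such that $B_rx$ misses $M_n$ for all $n\geq m$. So $A^n(x)_i\cap B_r=A^m(x)_i\cap B_r$ for all $n\geq m$ and all $i$. It follows that $\phi(x)=\lim_nA^n(x)$ exists, and that
\begin{equation}\label{Eq:Tail}
\phi(x)_{j,0}\cap B_r=A^0(x)_{j,0}\cap B_r\qquad\text{for all }j\geq m.
\end{equation}
The map $\phi$ is Borel and equivariant on $W$. It takes values in $Z$, since $A^n(x)\in Y_n$. Given $x\neq x'$ in $W$, take $g$ from Lemma~\ref{Lem:Code} and apply \eqref{Eq:Tail} to both points with $r>|g|$. This gives $\phi(x)\neq\phi(x')$.
\end{proof}

Finally, we use the odd stages to produce many different flows. Define a continuous function $f\colon\cC\to[0,1]$ by $f(y)=\min\{1,d(1_G,y_{0,0})\}$. It depends only on $y_{0,0}\cap B_1$.

\begin{lemma}\label{Lem:Far}
At each stage $n$ there are $v,w\in Y_n$ with the following property: for every $h\in G$ there is $g\in\cB_{s_n}$ with $f(gv)=0$ and $f(ghw)=1$.
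\end{lemma}

\begin{proof}
Let $X=G/K$ with $K\in\cH$, and let $\mu$ be the point mass at some $x\in X$. Take configurations $A^0$ and $\tilde A^0$ which satisfy every $S_j$ everywhere, with $A^0_{0,0}=\Gamma x$ and $\tilde A^0_{0,0}=\emptyset$. Then $f(A^0(\cdot))\equiv0$ and $f(\tilde A^0(\cdot))\equiv1$. Carry out the first $n$ steps of both runs, with regions $M_k$ and $\tilde M_k$. Let $v=A^n(x)$ and $w=\tilde A^n(x)$.

Given $h$, use item 3 of Proposition~\ref{Prop:Step} to choose $g_{n-1},\dots,g_0$ in that order, with $|g_k|\leq b_k$ and
$$g_k\cdots g_{n-1}x\notin B_{s_k}M_k,\qquad g_k\cdots g_{n-1}hx\notin B_{s_k}\tilde M_k.$$
Let $g=g_0\cdots g_{n-1}\in\cB_{s_n}$. Since $|g_0\cdots g_{k-1}|\leq s_k-1$, the ball $B_1gx$ misses each $M_k$ and the ball $B_1ghx$ misses each $\tilde M_k$. So $f(gv)=f(A^0(gx))=0$ and $f(ghw)=f(\tilde A^0(ghx))=1$.
\end{proof}

At an odd stage $n$, take $v$ and $w$ from this lemma, and let
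$$U_n^0=\{y\in\cC:|f(gy)-f(gv)|<1/4\text{ for all }g\in\cB_{s_n}\}.$$
Let $R$ be the value of $R_n$ which results from the choice $U_n=U_n^0$, and let
$$U_n^1=\{y\in\cC:|f(gy)-f(gw)|<1/4\text{ for all }g\in\cB_{s_n+R}\}.$$
Both sets are $n$-windows meeting $Y_n$. For $\alpha\in2^\omega$, let $Z_\alpha$ be the flow obtained by taking $U_{2m+1}=U_{2m+1}^{\alpha(m)}$ for every $m$. We make all other choices depend only on the part of $\alpha$ used so far.

\begin{lemma}\label{Lem:Many}
Any given flow $Y$ has $Z_\alpha$ as a factor for at most countably many $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha\neq\beta$, $z\in Z_\alpha$ and $z'\in Z_\beta$. We claim that $\sup_{g}|f(gz)-f(gz')|\geq1/2$. Say the two constructions first differ at stage $n$, where $\alpha$ uses $U_n^0$ and $\beta$ uses $U_n^1$. By \eqref{Eq:Syndetic} for $Z_\beta$, we may translate the pair $(z,z')$ so that $z'\in\overline{U_n^1}$. By \eqref{Eq:Syndetic} for $Z_\alpha$, there is $h\in\cB_R$ with $hz\in\overline{U_n^0}$. For the $g$ given by Lemma~\ref{Lem:Far}, we get $f(ghz)\leq1/4$ and $f(ghz')\geq3/4$. This proves the claim.

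Consequently, if $p_\alpha\colon Y\to Z_\alpha$ are factor maps, the functions $f\circ p_\alpha$ are pairwise at distance at least $1/2$ in the separable space $C(Y)$.
\end{proof}

Lemmas~\ref{Lem:Minimal}, \ref{Lem:Universal} and~\ref{Lem:Many} prove all the assertions of Theorem~\ref{Thm:Univ} about admissible $\Sigma$. They also prove the ``if'' part of Theorem~\ref{Thm:Char}, since $G/H$ is itself a minimal flow when $H$ is cocompact.

\section{Obstructions}

The next proposition is the ``only if'' part of Theorem~\ref{Thm:Char}. The use of URS to exclude minimal models is due to Glasner and Weiss \cite{GW}.

\begin{prop}\label{Prop:Necessary}
If $(X,\mu)$ has a minimal model $Z$, then either $\Sigma=\Sigma(X,\mu)$ is admissible, or $\mu$ is concentrated on a single orbit with cocompact stabilizers.
\end{prop}

\begin{proof}
Let $\phi\colon W\to Z$ be the embedding. We may assume that $G_x\in\Sigma$ for all $x\in W$. The groups $G_x=G_{\phi(x)}$, $x\in W$, are then dense in $\Sigma$. By compactness, every member of $\Sigma$ fixes a point of $Z$. If some member is cocompact, then $Z$ has a compact orbit. In that case $Z$ is a single orbit with cocompact stabilizers, and hence so is $W$.

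Otherwise (A1) holds. Let $\cH\subseteq\Sigma$ be a URS. The points of $Z$ fixed by some member of $\cH$ form a non-empty closed invariant set, which must be all of $Z$. So $G_x$ contains a member of $\cH$ for every $x\in W$. Since $\cH$ is compact, this property passes to limits, and (A2) follows.
\end{proof}

Suppose now that a minimal $\Sigma$-universal flow exists. Take a dense sequence $(H_m)_{m<\omega}$ in $\Sigma$, and a measure $\mu$ on $X=\bigsqcup_mG/H_m$ which charges every summand. Then $\Sigma(X,\mu)=\Sigma$, so $\Sigma$ is admissible by Proposition~\ref{Prop:Necessary}. This completes the proofs of Theorems~\ref{Thm:Free}, \ref{Thm:Char} and~\ref{Thm:Univ}.

We end with the three limitations announced in the introduction. The first shows that, for countable groups, the purely Borel form of Theorem~\ref{Thm:Free} is false.

\begin{prop}
Let $G$ be countably infinite, and let $Z$ be a minimal flow with more than one point. Then some free flow admits no equivariant Borel map to $Z$.
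\end{prop}

\begin{proof}
By \cite[Theorem~1.2]{GTWZ}, there is a free minimal metrizable flow $Y$ disjoint from $Z$, which means that $Y\times Z$ is minimal. An equivariant Borel map $\phi\colon Y\to Z$ would have continuous restriction to some invariant comeager set $Y_0$. Choose $y\in Y_0$ and $z\neq\phi(y)$. By minimality there are $g_n\in G$ with $(g_ny,\phi(g_ny))\to(y,z)$, which contradicts continuity.
\end{proof}

\begin{prop}
Let $K=\{\pm1\}^{\mathbb Z}$ and $G=K\rtimes\mathbb Z$, where $\mathbb Z$ acts by the shift. If the flows $Z$ and $Z'$ each have a point with trivial stabilizer, then $Z\times Z'$ is not minimal. In particular, no two minimal models of free measured $G$-spaces are disjoint.
\end{prop}

\begin{proof}
Let $t$ generate $\mathbb Z$, with $(t^nkt^{-n})_0=k_n$. Let $z_0\in Z$ have trivial stabilizer. Extend the function $kz_0\mapsto k_0$ from $Kz_0$ to a continuous real function $\psi$ on $Z$, and set $\theta(z)=\int_Kk_0\psi(kz)\,dk$. Then $\theta(kz)=k_0\theta(z)$ and $\theta(z_0)=1$. Define $\theta'$ on $Z'$ in the same way. The set
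$$\{(z,z'):\theta(t^nz)\,\theta'(t^nz')\geq0\text{ for all }n\in\mathbb Z\}$$
is closed and $G$-invariant. It is proper, because $\theta$ and $\theta'$ take both signs. It is non-empty, because $\theta(t^nkz)=k_n\theta(t^nz)$, so that any pair $(z,z')$ can be moved into it by applying a suitable $k\in K$ to $z$ alone.
\end{proof}

\begin{prop}
Let $G$ be a closed subgroup of a product $\prod_{i<\omega}G_i$ of locally compact Polish groups. If $G$ is not locally compact, then no minimal $G$-flow is a model of every free probability measure-preserving action of $G$.
\end{prop}

\begin{proof}
Suppose $Z$ is such a flow, and let $V$ be any neighborhood of $1_G$. Since $\overline V$ is not compact, there are an index $m$ and a sequence $g_n\in V$ whose $m$-th coordinates leave every compact subset of $G_m$.

For $k\geq m$, let $\Lambda_k=G_0\times\dots\times G_k$. Let $X_k$ be the Poisson point process on $\Lambda_k\times[0,1]$ whose intensity is the product of left Haar measure and Lebesgue measure. The group $\Lambda_k$ acts on $X_k$ by left translation and preserves the measure. The action is free, because almost every realization is non-empty and has pairwise distinct second coordinates. It is mixing, because the restrictions of the process to disjoint sets are independent.

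Hence $G$ acts freely on $(X,\mu)=\prod_{k\geq m}X_k$, and $\mu(g_nE\cap E')\to\mu(E)\mu(E')$ for all Borel sets $E,E'$. The image of $\mu$ in $Z$ is invariant, so it has full support. Therefore $VO\cap O'\neq\emptyset$ for all non-empty open sets $O,O'\subseteq Z$. As $V$ was arbitrary, $Z$ is a single point. This is impossible, since $Z$ contains a free orbit.
\end{proof}

\end{document}
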